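# Random dissections: the exact Brownian universality class, and all scaling limits for prescribed face degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curien, Haas and Kortchemski proved that critical Boltzmann dissections of a polygon converge to the Brownian tree when the weights have an exponential moment. They expected finite variance to suffice. We show that, for an arbitrary weight sequence, the rescaled dissections converge to the Brownian tree if and only if the weights are equivalent to a critical law in the Gaussian domain of attraction. We also determine all scaling limits of uniform dissections with prescribed face degrees, with no assumption on the degrees, and prove a universal sub-Gaussian bound for their diameter.

## 1. Introduction

A *dissection* of the convex $n$-gon consists of its boundary and some non-crossing diagonals. We equip its vertices with the graph distance $d$ and the uniform probability measure. "Face" means inner face. GH and GHP stand for the Gromov–Hausdorff and Gromov–Hausdorff–Prokhorov topologies. The Brownian tree $\mathcal T_{\mathbf e}$ is the tree coded by the standard Brownian excursion.

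Let $w=(w_k)_{k\ge2}$ be nonnegative weights, not all zero. The *Boltzmann dissection* $D_n^w$ has law proportional to $\prod_f w_{\deg f-1}$. Throughout, $n$ runs over all the values for which this makes sense. For $\lambda>0$, the weights $(\lambda^{k-1}w_k)$ give the same law, and we call them *equivalent* to $w$. A *critical law* is a probability measure on $\{0,2,3,\dots\}$ with mean $1$.

### 1.1 Previous results

Let $\mu$ be critical, with variance $\sigma_\mu^2$, and put $\mu_{\rm ev}=\mu_0+\mu_2+\mu_4+\cdots$. Curien, Haas and Kortchemski [CHK, Theorem 1] proved that if $\mu$ has an exponential moment, then $n^{-1/2}D_n^\mu\to c(\mu)\mathcal T_{\mathbf e}$ in distribution for GH, where
$$
c(\mu)=\frac1{2\sigma_\mu\sqrt{\mu_0}}\Big(\sigma_\mu^2+\frac{\mu_0\mu_{\rm ev}}{2\mu_{\rm ev}-\mu_0}\Big).
$$
They left the finite variance case open [CHK, §5.3].

Stufler [S1] extended this type of result to general tree-like structures, again under exponential moments. For critical laws attracted to a stable law of index in $(1,2)$, dissections converge to stable looptrees [CK]. See [SS] for related results on outerplanar maps.

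More is known for structures whose pieces meet at cut vertices. Kortchemski and Richier [KR] proved convergence of looptrees to $\mathcal T_{\mathbf e}$ throughout the Gaussian domain of attraction. Marzouk [M2] found the scaling limits of looptrees with prescribed cycle lengths. Stufler [S2] treats block-weighted maps without exponential moments.

In those models distances add across pieces, and in a dissection they do not. A dissection and its looptree differ by at most the order of the height of the dual tree [CK]. This comparison is useful when the variance is infinite. When the variance is finite, its error has the order of the diameter.

### 1.2 Results

A critical law $\mu$ is in the *Gaussian domain of attraction* if $V(y)=\sum_{k\le y}k^2\mu_k$ is slowly varying. In that case choose $B_n$ so that $B_n^{-1}\sum_{i\le n}(\xi_i-1)$ converges to a standard normal law, where the $\xi_i$ are i.i.d. with law $\mu$.

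**Theorem 1.** *For any weight sequence $w$, the following are equivalent.*

(a) *For some $b_n>0$, the spaces $b_n^{-1}D_n^w$ converge in distribution for GH to a random compact real tree which is almost surely not a point.*

(b) *For some $b_n>0$, we have $b_n^{-1}D_n^w\to\mathcal T_{\mathbf e}$ in distribution for GHP.*

(c) *$w$ is equivalent to a critical law $\mu$ in the Gaussian domain of attraction.*

*In this case (b) holds with*
$$
b_n=c(\mu)\sqrt n\quad\text{if }\sigma_\mu^2<\infty,\qquad b_n=\frac{B_n}{2\sqrt{\mu_0}}\quad\text{if }\sigma_\mu^2=\infty,
$$
*and all positive moments of $\operatorname{Diam}(D_n^w)/b_n$ converge to those of $\operatorname{Diam}(\mathcal T_{\mathbf e})$. If $\sigma_\mu^2<\infty$, there are constants $C_\mu,c_\mu>0$ such that $\mathbb P(\operatorname{Diam}(D_n^w)\ge x\sqrt n)\le C_\mu e^{-c_\mu x^2}$ for all $n$ and $x\ge0$.*

We next prescribe the face degrees. For a face $f$ put $a_f=\deg f-2$ and $k_f=a_f+1$, so that $\sum_f a_f=n-2$. Let $m$ be the number of faces and $m_{\rm o}$ the number of faces of odd degree. Number the faces so that $a_1\ge\dots\ge a_m$, and put $a_i=0$ for $i>m$. Define
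$$
\Delta=\max_f k_f,\qquad \sigma^2=\sum_f a_f(a_f+1),\qquad
\kappa=\frac{(n-2)(n-2+m_{\rm o})}{n-2+2m_{\rm o}}.
$$
Note that $\sigma^2\ge2(n-2)$. The spaces $\mathscr L(\theta,\gamma)$ below are defined in Section 2. They are built from loops of lengths $\theta_i$ and a tree-like part weighted by $\gamma$.

**Theorem 2.** *Let $D_n$ be uniform among the dissections of the $n$-gon with a prescribed list of face degrees. The list may depend arbitrarily on $n$, and $n\to\infty$ along any sequence.*

(i) *Suppose that $a_i/\sigma\to\theta_i$ for each $i\ge1$ and that $\kappa/\sigma^2\to\beta$. Put $\theta_0^2=1-\sum_{i\ge1}\theta_i^2$. Then, in distribution for GHP,*
$$
\sigma^{-1}D_n\longrightarrow\mathscr L(\theta,\gamma),\qquad \gamma=\frac12\Big(1+\frac{\beta}{\theta_0^2}\Big)\in\Big[\frac12,\frac34\Big],
$$
*where $\gamma=1/2$ if $\theta_0=0$.*

(ii) *Some rescaling of $D_n$ converges to $\mathcal T_{\mathbf e}$ if and only if $\Delta/\sigma\to0$. In that case, in distribution for GHP,*
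$$
\frac{2\sigma}{\sigma^2+\kappa}\,D_n\longrightarrow\mathcal T_{\mathbf e}.
$$

Every sequence of degree lists has a subsequence satisfying the hypotheses of (i). Thus (i) describes all subsequential limits.

**Theorem 3.** *There are universal constants $c,C>0$ such that a uniform dissection $D$ with any prescribed face degrees satisfies*
$$
c\,\sigma\le\mathbb E\operatorname{Diam}(D)\le C\sigma,\qquad
\mathbb P(\operatorname{Diam}(D)\ge x\sigma)\le Ce^{-cx^2}\quad(x\ge0).
$$

**Corollary 4.** *Let $D_{n,m}$ be uniform among the dissections of the $n$-gon with $m$ faces, where $m=m_n\le n-2$ tends to infinity at any rate. Then, in distribution for GHP,*
$$
\frac{2n+m}{n+m}\cdot\frac{\sqrt{m/2}}{n}\;D_{n,m}\longrightarrow\mathcal T_{\mathbf e}.
$$

To my knowledge these four statements are new. Theorem 1 answers the question of [CHK], and its converse part shows that the hypothesis cannot be weakened further. The infinite variance case of (c)⇒(b) is the counterpart for dissections of the theorem of [KR].

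The proof of Theorem 2 follows the general plan of [M1, M2]: tightness, followed by a law of large numbers along the ancestral line of a random point. That law of large numbers uses the three-state Markov chain of [CHK]. The converse in Theorem 1 averages over $n$ using subcritical Galton–Watson trees, and so needs no regularity of $w$.

Below, $c$, $C$ and the constants in $O(\cdot)$ are universal unless stated otherwise.

## 2. The limit spaces

These spaces were constructed in [M2, Kh, BR], building on [CK, AMP]. We give a description that needs no root.

Let $\theta_0\ge0$ and $\theta_1\ge\theta_2\ge\dots\ge0$ be square summable. Let $\mathbf b$ be a standard Brownian bridge and let $U_i$ be uniform on $[0,1]$, all independent. Put
$$
X(t)=\theta_0\mathbf b(t)+\sum_{i\ge1}\theta_i(\mathbf 1_{U_i\le t}-t),\qquad 0\le t\le1. \tag{1}
$$
The series converges uniformly almost surely. We use the following case of Kallenberg's convergence theorem ([Ka1]; [Ka2, Chapter 3]).

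**(K)** *Let $(c_{n,j})_j$ be finite real families whose negative parts tend to $0$ uniformly. Suppose that the $i$th largest positive part tends to $\theta_i$ for each $i\ge1$, and that $\sum_jc_{n,j}^2\to\sum_{i\ge0}\theta_i^2$. Then $\sum_jc_{n,j}(\mathbf 1_{U_j\le t}-t)$ converges in distribution to $X$ for the Skorokhod $J_1$ topology.*

Extend $X$ with period $1$. For each $i\ge1$ with $\theta_i>0$, define a $1$-periodic function with values in $[0,\theta_i]$ by
$$
x_i(t)=\Big(\inf_{[U_i,t]}X-X(U_i-)\Big)_+,\qquad U_i\le t<U_i+1. \tag{2}
$$
Put $X^{\rm c}=X-\sum_i x_i$. For $|x|\le a$, write $\|x\|_a=\min(|x|,a-|x|)$. For a bounded $1$-periodic function $F$ and $0\le s\le t\le1$, put
$$
d_F(s,t)=d_F(t,s)=F(s)+F(t)-2\max\Big(\inf_{[s,t]}F,\ \inf_{[t,s+1]}F\Big).
$$
When $F$ is continuous, this is the usual tree pseudometric of $F$, shifted to start at a minimum. Finally let
$$
\mathfrak d(s,t)=\sum_i\|x_i(s)-x_i(t)\|_{\theta_i}+\gamma\,d_{X^{\rm c}}(s,t).
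$$

**Lemma 5.** *Almost surely, $\mathfrak d$ is a finite continuous pseudometric.*

*Proof.* Let $\pi_t$ be the Stieltjes measure of the nondecreasing function $I_t(u)=\inf_{[u,t]}X$, $u\le t$, as in the exploration process of [LL]. It is carried by $(t-1,t]$ and has mass $X(t)-\inf X$. Modulo $1$, its atoms are the masses $x_i(t)$ at the points $U_i$. Its diffuse part therefore has mass $X^{\rm c}(t)-\inf X$.

For $s<t$ we have $I_t=\min(I_s,I_t(s))$ on $(-\infty,s]$. So $\pi_t$ is obtained from $\pi_s$ by removing mass $X(s)-I_t(s)$ and adding mass $X(t)-I_t(s)$. Hence
$$
|X^{\rm c}(s)-X^{\rm c}(t)|+\sum_i|x_i(s)-x_i(t)|\le X(s)+X(t)-2\inf_{[s,t]}X.
$$
The right side tends to $0$ as $t\downarrow s$, and to the jump of $X$ at $t$ as $s\uparrow t$. At $t=U_i$, the $i$th term on the left accounts for that whole jump, because $x_i$ jumps from $0$ to $\theta_i$. Since $\|\theta_i\|_{\theta_i}=0$, both $X^{\rm c}$ and $\mathfrak d$ are continuous. ∎

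The space $\mathscr L(\theta,\gamma)$ is $[0,1]/\{\mathfrak d=0\}$, with metric $\mathfrak d$ and the image of Lebesgue measure. If $\theta_0=1$ and $\theta_1=0$, it has the law of $\gamma\mathcal T_{\mathbf e}$, since a Brownian bridge shifted to its minimum is a Brownian excursion [V].

We will use the truncations
$$
X^J=X-\sum_{i\le J}x_i,\qquad
\mathfrak d^J(s,t)=\sum_{i\le J}\|x_i(s)-x_i(t)\|_{\theta_i}+\gamma\,d_{X^J}(s,t). \tag{3}
$$
Here $J\ge0$ is always an integer with $J\le J_*:=\#\{i\ge1:\theta_i>0\}$. If $J_*$ is finite, "$J\uparrow J_*$" means $J=J_*$. Since $X^J$ decreases to $X^{\rm c}$, its infimum over any interval converges as well. Thus $\mathfrak d^J\to\mathfrak d$ pointwise as $J\uparrow J_*$.

## 3. Coding a dissection

Put $L=n-1$ and number the vertices $0,\dots,L$. The *root edge* is $(0,L)$. The *sides* are the $L$ edges $(j-1,j)$.

A face with vertices $v_0<\dots<v_k$ has *base* $(v_0,v_k)$ and *children* $(v_0,v_1),\dots,(v_{k-1},v_k)$. This makes the edges into a plane tree, the dual tree, whose leaves are the sides. It gives the usual bijection between dissections and plane trees with $L$ leaves and no vertex with exactly one child.

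The *spine* of an edge $e$ is the sequence of faces whose bases are strict ancestors of $e$. For $f$ on this spine, let $l_f(e)$ and $r_f(e)$ count the children of $f$ to the left and to the right of the child leading to $e$. Thus $l_f(e)+r_f(e)=a_f$. For other faces put $r_f(e)=0$.

We use two geometric facts. First, a path from one side of a diagonal to the other passes through an endpoint of that diagonal. Second, the boundary of every face is an isometrically embedded cycle, because an excursion beyond one of its edges can be deleted or replaced by that edge.

**The word.** List the edges in depth-first order. Give the base $e_f$ of a face $f$ the value $a_f$, and give each side the value $-1$. This is the Łukasiewicz word of the tree. Such words are characterized by the fact that their partial sums first reach $-1$ at the last letter. Let $Z(e)$ be the sum of the values strictly before $e$. We have the standard identities
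$$
Z(e)=\sum_fr_f(e),\qquad r_f(e)=\Big(\min_{e_f<e'\le e}Z(e')-Z(e_f)\Big)_+. \tag{4}
$$
If $e\le e_f$, the range of $e'$ is read cyclically. It then contains the root edge, and both sides of the second identity vanish.

The cycle lemma states that a word with integer values at least $-1$ and total $-j$, where $j\ge1$, has exactly $j$ cyclic shifts whose partial sums first reach $-j$ at the end. Consequently there are
$$
j\,(m'+L'-1)!/L'! \tag{5}
$$
ordered forests with $j$ trees, $L'$ leaves, and $m'$ labelled internal vertices of given compatible outdegrees. When the degrees are prescribed we regard the faces as labelled. This does not change the uniform law.

**Blocks.** Cut the word after each side, as is usual for trees conditioned on their leaves (compare [Ko, R]). This gives $L$ blocks. Block $j$ contains the edges with smaller endpoint $j-1$. Let $W_j$ be the sum of the values in the first $j$ blocks.

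Now apply an independent uniform cyclic shift to the blocks. Let $Y_j$ be the resulting block sums, and call $S_j=Y_1+\dots+Y_j$ the *bridge*. By the cycle lemma:

* For prescribed degrees, the shifted blocks form a uniform arrangement of the labelled faces into $L$ ordered lists, which may be empty.
* For a critical law $\mu$, they are i.i.d. blocks conditioned on $S_L=-1$. These blocks are obtained by cutting the i.i.d. sequence $(\xi_i-1)$ after each $-1$.

In both cases the $Y_j$ are exchangeable.

## 4. A uniform Hölder bound

Martingale bounds for the lower tail of such bridges appear in [A, M1]. Using reflection symmetry, we show that this lower tail controls all distances in the dissection.

**Lemma 6.** *Let $D$ be a random dissection whose law is invariant under the rotations and reflections of the polygon, and whose bridge has exchangeable increments. Suppose that, for some $K\ge1$ and $v>0$,*
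$$
\mathbb E\,e^{-t(S_j+j/L)}\le Ke^{vjt^2}\qquad(t\ge0,\ 1\le j\le n/2). \tag{6}
$$
*Then the variable*
$$
H=\max_{x\ne y}\frac{d(x,y)}{\sqrt{vn}\,(|x-y|/n)^{1/4}}
$$
*satisfies $\mathbb P(H\ge z)\le CKe^{-cz^2}$ for all $z\ge0$.*

*Proof.* For $x<L$, let $x^+$ be the largest neighbour of $x$. The blocks $x+1,\dots,x^+$ form the word of the subtree rooted at the edge $(x,x^+)$. Thus $x^+$ is the first $j>x$ with $W_j=W_x-1$.

Fix $x<y$. Follow the path $x,x^+,x^{++},\dots$ as far as possible without exceeding $y$. It takes
$$
A(x,y)=W_x-\min_{x\le j\le y}W_j
$$
steps and ends at a vertex $x'$ with either $x'=y$ or $x'<y<(x')^+$. Since edges do not cross, the path from $y$ that always moves to the smallest neighbour passes through $x'$. Therefore
$$
d(x,y)\le A(x,y)+\widetilde A(L-y,L-x),
$$
where $\widetilde A$ refers to the dissection reflected by $i\mapsto L-i$.

Let $1\le j\le n/2$ and $u>0$. Sum over the $n-j$ pairs $(x,x+j)$ and use both symmetries:
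$$
\mathbb P(d(0,j)\ge2u)\le\frac2{n-j}\sum_{x=0}^{L-j}\mathbb P(A(x,x+j)\ge u)\le4\,\mathbb P\Big(\min_{i\le j}S_i\le-u\Big).
$$
By exchangeability, $\frac{L-j}{L-i}(S_i+i/L)$, $0\le i\le j$, is a martingale. We have $j\le3L/4$, and $S_i$ is an integer. So $S_i\le-u$ forces the martingale to be at most $-u/16$ at time $i$. By Doob's inequality and (6), this happens with probability at most
$$
\inf_{t\ge0}Ke^{-tu/16+vjt^2}=Ke^{-u^2/(1024vj)}.
$$
Rotation invariance now gives, for all $x\ne y$,
$$
\mathbb P(d(x,y)\ge u)\le4K\exp\big(-cu^2/(v|x-y|)\big).
$$

For $p\ge0$ with $2^p\le L$, put $u_p=n2^{-p}$. There are at most $u_p$ intervals $[i2^p,(i+1)2^p]$ in $[0,L]$. Let $z\ge1$. The probability that, for some $p$, one of these intervals has endpoints at distance at least $z\sqrt{vn}\,u_p^{-1/4}$ is at most
$$
4K\sum_pu_pe^{-cz^2\sqrt{u_p}}\le CKe^{-cz^2/2}.
$$
Every interval $[x,y]$ is a concatenation of such intervals, with at most two of each length. Outside the event above, summing a geometric series gives $H\le Cz$. The lemma follows after adjusting the constants. ∎

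**Lemma 7.** *For prescribed degrees, (6) holds with $K=1$ and $v=\sigma^2/L$.*

*Proof.* Generate the shifted blocks by placing the faces at independent uniform points $U_f$ of $[0,1]$ and cutting at $L-1$ further uniform points. The $j$th cut $T$ has law $\mathrm{Beta}(j,L-j)$, and
$$
S_j+j/L=\sum_fa_f\mathbf 1_{U_f<T}-j(L-1)/L.
$$
Put $u=\sum_f(1-e^{-ta_f})$. Then $t(L-1)-\frac{t^2}2\sum_fa_f^2\le u\le tL$, and
$$
\mathbb E\big[e^{-t\sum_fa_f\mathbf 1_{U_f<T}}\mid T\big]\le e^{-uT}.
$$
If $G$ is an independent $\mathrm{Gamma}(L)$ variable, then $TG$ is $\mathrm{Gamma}(j)$. Jensen's inequality gives
$$
\mathbb Ee^{-uT}\le\mathbb Ee^{-uTG/L}=(1+u/L)^{-j}\le e^{-ju/L+jt^2/2}.
$$
Hence the left side of (6) is at most $\exp\big(\frac{jt^2}{2L}(\sum_fa_f^2+L)\big)$. Finally, $\sum_fa_f^2+L=\sigma^2+1\le2\sigma^2$. ∎

Lemmas 6 and 7 prove both upper bounds in Theorem 3.

## 5. Distances along a spine

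Assume the hypotheses of Theorem 2(i). For every fixed $j$,
$$
\kappa\le\sum_fa_f\le j\sigma+\tfrac12\sum_{f>j}a_f(a_f+1).
$$
Dividing by $\sigma^2$ and taking limits gives $\beta\le\theta_0^2/2$. So in all cases
$$
\gamma\in[1/2,3/4],\qquad(2\gamma-1)\theta_0^2=\beta. \tag{7}
$$

Let $\rho(e)$ be the distance from vertex $0$ to the nearer endpoint of $e$. For fixed $J$, put
$$
\Lambda(e)=\sum_{f\le J}\|r_f(e)\|_{a_f},\qquad R(e)=\sum_{f>J}r_f(e).
$$
For a side $s$, let $\mathcal E_J(s)$ be the maximum of $|\rho(e)-\Lambda(e)-\gamma R(e)|$ as $e$ ranges over $s$ and its ancestors.

**Proposition 8.** *Let $s$ be a uniform side, independent of $D_n$. For every $\varepsilon>0$,*
$$
\lim_{J\uparrow J_*}\limsup_{n\to\infty}\mathbb P(\mathcal E_J(s)>\varepsilon\sigma)=0.
$$

*Proof.* **Step 1: the law of the spine.** Descriptions of this kind appear in [M1, ABHK]. A *slot* is a triple $(f,l,r)$ with integers $l,r\ge0$ and $l+r=a_f$. The number of slots is $M=\sum_fk_f=m+L-1$, and $\sigma\le M\le\sigma^2$.

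The spine of $s$ determines a sequence of slots $(f_i,l_i,r_i)_{1\le i\le h}$ with distinct faces. Given such a sequence, the rest of the tree is a forest with $j=\sum_{i\le h}a_{f_i}$ trees, $m-h$ internal vertices and $L-1$ leaves. By (5), the sequence has probability
$$
\frac{j\,(M-h-1)!/(L-1)!}{L\cdot M!/L!}=\frac{j}{M(M-1)\cdots(M-h)}.
$$
Thus the spine is obtained by drawing slots uniformly without replacement and stopping just before a face is repeated.

**Step 2: reduction to independent slots.** Fix $A>1$. Put $N=\lfloor AM/\sigma\rfloor$ and $u=\sqrt A/\sigma$, with $n$ large enough that $u<1$. Order the slots by independent uniform marks in $[0,1]$. By Markov's inequality, more than $N$ marks lie below $u$ with probability at most $A^{-1/2}$.

Let $\varphi(x)=x-\log(1+x)$. The probability that no face has two marks below $u$ is
$$
\prod_f(1-u)^{a_f}(1+a_fu)\le e^{-\sum_f\varphi(a_fu)}\le e^{-\varphi(\sqrt{A/2})}.
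$$
Here we used $\sum_f a_f^2\ge\sigma^2/2$ and the fact that $y\mapsto\varphi(\sqrt y)$ is increasing, concave and zero at $0$. Hence
$$
\mathbb P(h>N)\le A^{-1/2}+e^{-\varphi(\sqrt{A/2})}. \tag{8}
$$
For large $n$ we have $N\le A\sqrt M\le M/2$. The density of $N$ draws without replacement, relative to $N$ independent draws, is then at most
$$
\prod_{i<N}(1-i/M)^{-1}\le e^{N^2/M}\le e^{A^2}. \tag{9}
$$

**Step 3: the distance recursion.** Let $e_0,\dots,e_h=s$ be the ancestral line of $s$. Let $p_i$ and $q_i$ be the distances from $0$ to the left and right endpoints of $e_i$. Then $p_0=0$, $q_0=1$ and $|p_i-q_i|\le1$. The two geometric facts of Section 3 give
$$
p_i=\min(p_{i-1}+l_i,\ q_{i-1}+r_i+1),\qquad q_i=\min(q_{i-1}+r_i,\ p_{i-1}+l_i+1).
$$
Put $z_i=p_i-q_i$ and $\rho_i=\min(p_i,q_i)$. With $\operatorname{sgn}0=0$, we obtain
$$
z_i=\operatorname{sgn}(z_{i-1}+l_i-r_i),\qquad
\rho_i-\rho_{i-1}=\min(l_i,r_i)+\mathbf 1_{z_{i-1}(l_i-r_i)<0}.
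$$
This is the three-state recursion of [CHK]. It follows that $\mathcal E_J(s)=\max_{i\le h}|F_i|$, where $F_0=0$ and
$$
F_i-F_{i-1}=\big(\min(l_i,r_i)-\gamma r_i\big)\mathbf 1_{f_i>J}+\mathbf 1_{z_{i-1}(l_i-r_i)<0}.
$$

These recursions make sense for any sequence of slots. The bound (8) tends to $0$ as $A\to\infty$. In view of (9), it therefore suffices to prove, for fixed $A$ and *independent* uniform slots, that
$$
\lim_{J\uparrow J_*}\limsup_{n\to\infty}\mathbb P\Big(\max_{i\le N}|F_i|>\varepsilon\sigma\Big)=0. \tag{10}
$$

**Step 4: a martingale.** A face of even degree has exactly one slot with $l=r$. A face of odd degree has exactly one slot with $l-r=1$ and one with $l-r=-1$. Thus the number of slots with $l\ne r$ is $Q=n-2+m_{\rm o}$. Writing $\mathbb E_{i-1}$ for expectation given the first $i-1$ slots, we get
$$
\mathbb E_{i-1}\mathbf 1_{z_{i-1}(l_i-r_i)<0}=\frac{Q|z_{i-1}|}{2M},\qquad
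\mathbb E_{i-1}\big[|z_i|-|z_{i-1}|\big]=\frac{Q-(Q+m_{\rm o})|z_{i-1}|}{M}.
$$
Put $\alpha=Q/(Q+m_{\rm o})$ and $\widehat F_i=F_i+\frac\alpha2(|z_i|-1)$. In the conditional mean increment of $\widehat F$, the terms in $|z_{i-1}|$ cancel. Since $\sum_{l+r=a}\min(l,r)=\lfloor a^2/4\rfloor$, this conditional mean is the constant
$$
\eta=\frac1M\sum_{f>J}\Big(\lfloor a_f^2/4\rfloor-\frac\gamma2a_f(a_f+1)\Big)+\frac{\alpha Q}{2M}.
$$
Now $4\lfloor a^2/4\rfloor=a(a+1)-a-\mathbf 1_{a\text{ odd}}$, and $(2\alpha-1)Q=\kappa$. Therefore
$$
4M\eta=(1-2\gamma)\sum_{f>J}a_f(a_f+1)+\kappa+O(J\sigma).
$$
By (7), $4M\eta/\sigma^2\to(1-2\gamma)\sum_{i>J}\theta_i^2$. In particular,
$$
\limsup_nN|\eta|/\sigma\le A\sum_{i>J}\theta_i^2. \tag{11}
$$

The $i$th increment of $\widehat F$ has absolute value at most $\frac32+a_{f_i}\mathbf 1_{f_i>J}$. Its second moment is at most
$$
5+\frac2M\sum_{f>J}(a_f+1)a_f^2\le5+\frac{2a_{J+1}\sigma^2}M.
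$$
Apply Doob's $L^2$ inequality to the martingale $\widehat F_i-i\eta$, and use $N\le AM/\sigma\le A\sigma$:
$$
\sigma^{-2}\,\mathbb E\max_{i\le N}(\widehat F_i-i\eta)^2\le\frac{20A+8Aa_{J+1}}\sigma\longrightarrow8A\theta_{J+1}. \tag{12}
$$
Since $|\widehat F_i-F_i|\le1/2$, the bounds (11) and (12) imply (10). ∎

## 6. Prescribed degrees: proofs of the main statements

### Proof of Theorem 2(i)

**Step 1: a continuous-time coding.** Place independent uniform marks $U_1,\dots,U_m$ and $U'_1,\dots,U'_L$ on the circle $\mathbb R/\mathbb Z$. Give $U_f$ the value $a_f$ and each $U'_j$ the value $-1$. Exactly one cyclic reading of the marks is the word of a dissection, and this dissection has the law of $D_n$. The sides $s_1,\dots,s_L$ corresponding to $U'_1,\dots,U'_L$ form a uniform ordering of the sides, independent of $D_n$.

Define the $1$-periodic process $X_n$ by
$$
\sigma X_n(t)=\sum_fa_f(\mathbf 1_{U_f\le t}-t)-\sum_j(\mathbf 1_{U'_j\le t}-t),\qquad0\le t\le1.
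$$
Define $x_{n,i}$, $X_n^J$ and $\mathfrak d_n^J$ by (2) and (3), with $X_n$ and $a_i/\sigma$ in place of $X$ and $\theta_i$.

Let $e(t)$ be the edge corresponding to the first mark strictly after $t$. Up to an additive term independent of $t$, we have $\sigma X_n(t)=Z(e(t))+O(1)$. So (4) gives, uniformly in $t$,
$$
\sigma x_{n,f}(t)=r_f(e(t))+O(1),\qquad \sigma X_n^J(t)=R(e(t))+\text{const}+O(J+1). \tag{13}
$$
We have $s_j=e(U'_j-)$. At $U'_j$, the two left sides in (13) jump by at most $1$ and $J+1$ respectively.

**Step 2: distances between two sides.** Let $d(s,s')$ denote the distance between the left endpoints of two sides. We claim that for $i\ne j$,
$$
|d(s_i,s_j)-\sigma\mathfrak d_n^J(U'_i,U'_j)|\le2\mathcal E_J(s_i)+2\mathcal E_J(s_j)+C(a_{J+1}+J+1). \tag{14}
$$
Call the two sides $s<s'$. Let $g$ be the last face common to their spines, and let $e,e'$ be its children leading to $s,s'$. The geometric facts give
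$$
d(s,s')=\rho(s)-\rho(e)+\rho(s')-\rho(e')+\|r_g(s)-r_g(s')\|_{a_g}+O(1).
$$
Replace $\rho$ by $\Lambda+\gamma R$, at a cost of at most $2\mathcal E_J(s)+2\mathcal E_J(s')$.

A common spine face other than $g$ has $r_f(s)=r_f(s')$. Hence the $\Lambda$ terms and the term for $g$ add up to
$$
\sum_{f\le J}\|r_f(s)-r_f(s')\|_{a_f}+O(a_{J+1}).
$$

Let $R_*$ be the minimum of $R$ over the edges from $s$ to $s'$ in the word. All these edges descend from $e_g$, and $e'$ is one of them. Thus $R_*$, $R(e)$ and $R(e')$ all lie in $[R(e_g),R(e_g)+a_{J+1}]$. The $R$ terms therefore add up to
$$
\gamma\big(R(s)+R(s')-2R_*\big)+O(a_{J+1}).
$$
The complementary cyclic interval contains the root edge, where $R=0\le R_*$. So $R_*$ is the larger of the minima over the two cyclic intervals. Now (13) gives (14).

**Step 3: convergence of sampled distances.** Fix $J$ and $\ell$. The squares of the coefficients of $X_n$ sum to $1+\sigma^{-2}$. Remove from $X_n$ the terms for $U_1,\dots,U_J,U'_1,\dots,U'_\ell$, apply (K), and add these independent terms back. This gives
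$$
(X_n,U_1,\dots,U_J,U'_1,\dots,U'_\ell)\longrightarrow(X,U_1,\dots,U_J,U'_1,\dots,U'_\ell)
$$
in distribution. On the right, the $U'_j$ are independent of all the variables in (1).

By Skorokhod representation, assume that this convergence is almost sure, and write $U_{n,i}$, $U'_{n,j}$ for the marks on the left. There are time changes $\lambda_n\to\mathrm{id}$ with $X_n\circ\lambda_n\to X$ uniformly. For $i\le J$, the jump of $X_n$ at $U_{n,i}$ tends to $\theta_i>0$, so $\lambda_n(U_i)=U_{n,i}$ for large $n$.

By (2) and (3), it follows that $\mathfrak d_n^J(\lambda_n(\cdot),\lambda_n(\cdot))\to\mathfrak d^J$ uniformly. The function $\mathfrak d^J$ is continuous at pairs of distinct continuity points of $X$. Hence $\mathfrak d_n^J(U'_{n,i},U'_{n,j})\to\mathfrak d^J(U'_i,U'_j)$ almost surely.

Now let $J\uparrow J_*$. Proposition 8, the bound (14) and the pointwise convergence $\mathfrak d^J\to\mathfrak d$ give
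$$
\big(\sigma^{-1}d(s_i,s_j)\big)_{i,j\le\ell}\longrightarrow\big(\mathfrak d(U'_i,U'_j)\big)_{i,j\le\ell} \tag{15}
$$
in distribution. The same holds for $\ell$ independent uniform vertices, since the two sampling laws differ by $O(\ell^2/n)$ in total variation.

**Step 4: GHP convergence.** Take the sampled vertices to be $\lfloor nt_i\rfloor$, with $t_1,\dots,t_\ell$ independent and uniform on $[0,1]$. Let $t_{(i)}$ be their order statistics, and put
$$
\varepsilon_\ell=\sup_{0<t<1}|t-t_{(\lceil\ell t\rceil)}|.
$$
Then $\varepsilon_\ell\to0$ almost surely as $\ell\to\infty$.

Pair the vertex $\lfloor nt\rfloor$ with $\lfloor nt_{(\lceil\ell t\rceil)}\rfloor$. This pairs every vertex with a sampled vertex, and it couples the uniform measure with the empirical measure of the sample. So the GHP distance between $\sigma^{-1}D_n$ and its sample is at most $CH(\varepsilon_\ell+1/n)^{1/4}$. By Lemmas 6 and 7, this tends to $0$ in probability as $n\to\infty$ and then $\ell\to\infty$.

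Samples also approximate $\mathscr L(\theta,\gamma)$, because $\mathfrak d$ is uniformly continuous. Together with (15), this proves (i). ∎

### Proof of Theorem 2(ii)

Suppose that $\Delta/\sigma\to0$. Along any subsequence on which $\kappa/\sigma^2\to\beta$, part (i) gives $\sigma^{-1}D_n\to\frac{1+\beta}2\mathcal T_{\mathbf e}$. This proves the stated convergence. The converse is a special case of the following lemma.

**Lemma 9.** *Let $D_n$ be random dissections which are uniform given their face degrees. Suppose that some rescaling of $D_n$ converges in distribution for GH to a real tree which is almost surely not a point. Then $\Delta/\sigma\to0$ in probability.*

*Proof.* For a compact metric space, let
$$
\operatorname{hyp}=\sup_{x,y,z,u}\big[d(x,z)+d(y,u)-\max\{d(x,y)+d(z,u),\ d(x,u)+d(y,z)\}\big].
$$
This quantity is continuous for GH and vanishes on real trees. So $\operatorname{hyp}(D_n)/\operatorname{Diam}(D_n)\to0$ in probability. By the upper bound in Theorem 3, $\operatorname{Diam}(D_n)/\sigma$ is tight. Hence $\operatorname{hyp}(D_n)/\sigma\to0$ in probability.

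Four nearly equally spaced vertices of the largest face show that $\operatorname{hyp}(D_n)\ge\Delta/2-C$. Since $\sigma\to\infty$, the lemma follows. ∎

Part (ii) holds for every deterministic sequence of degree lists. By conditioning and passing to almost surely convergent subsequences, its convergence statement also holds for random degree lists with $\Delta/\sigma\to0$ in probability.

### The lower bound in Theorem 3

If it failed, there would be a sequence of degree lists with $\mathbb E\operatorname{Diam}(D)/\sigma\to0$. Necessarily $n\to\infty$. Since $\operatorname{Diam}(D)\ge\Delta/2$, we would have $\Delta/\sigma\to0$. This contradicts Theorem 2(ii), whose scale $(\sigma^2+\kappa)/(2\sigma)$ is at least $\sigma/2$. ∎

### Proof of Corollary 4

By (5), the numbers $a_f$, listed in random order, form a uniform composition $(\hat a_1,\dots,\hat a_m)$ of $n-2$ into positive parts. For integers $x,y\ge0$,
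$$
\mathbb P(\hat a_1>x)=\binom{n-3-x}{m-1}\Big/\binom{n-3}{m-1}\le e^{-x(m-1)/n},\qquad
\mathbb P(\hat a_1>x,\ \hat a_2>y)=\mathbb P(\hat a_1>x+y),
$$
where the numerator is read as $0$ if $x>n-2-m$.

Pass to a subsequence with $m/n\to p\in[0,1]$. Then $\frac mn(\hat a_1,\hat a_2)$ converges, with all moments, to a pair of independent variables. If $p>0$, each is $p$ times a geometric variable on $\{1,2,\dots\}$ with parameter $p$. If $p=0$, each is exponential with mean $1$. Exchangeability and Chebyshev's inequality give, in probability,
$$
\frac{m\sigma^2}{n^2}\to2,\qquad\frac{m_{\rm o}}n\to\frac p{2-p},\qquad\text{and hence}\qquad\frac\kappa{\sigma^2}\to\frac p{2+p}.
$$
Also $\mathbb E\sum_fa_f^4=O(n^4/m^3)$, so $\Delta/\sigma\to0$ in probability. Theorem 2(ii) applies, and its scale is asymptotic to $n\sqrt{2/m}\,(1+p)/(2+p)$. ∎

## 7. Theorem 1: sufficiency and moments

Let $\mu$ be critical and in the Gaussian domain of attraction. We use the following classical facts about a centred random walk with steps $\zeta_i$ that is asymptotically standard normal at scale $B_n$ (see [GK], [F, Chapter XVII] and [Sk]).

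* The sequence $B_n$ is regularly varying of index $1/2$, and $B_n^2/n\to\operatorname{Var}\zeta_1\in(0,\infty]$. The functional central limit theorem holds.
* In probability, $\max_{i\le n}|\zeta_i|/B_n\to0$ and $\sum_{i\le n}\zeta_i^2/B_n^2\to1$.
* The sequence $n\,\mathbb E\min(\zeta_1^2/B_n^2,|\zeta_1|/B_n)$ is bounded.
* If the steps are lattice valued with maximal span $h$, then $B_n\mathbb P(\zeta_1+\dots+\zeta_n=x)-h(2\pi)^{-1/2}e^{-x^2/(2B_n^2)}\to0$, uniformly over the lattice carrying the sum. This is Gnedenko's local limit theorem.

In this section constants may depend on $\mu$.

**Proof of (c)⇒(b).** First consider the unconditioned i.i.d. blocks of Section 3, and put $\widehat B_j=B_j/\sqrt{\mu_0}$. Almost surely, the first $j$ blocks contain $(1+o(1))j/\mu_0$ letters. Hence $S_j/\widehat B_j$ converges to a standard normal law. By Wald's identity, $\mathbb EY_1=0$.

Note that $\xi(\xi-1)=(\xi-1)^2+(\xi-1)\ge0$. The facts above and monotonicity give, for the letters in the first $j$ blocks,
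$$
\frac{\sum\xi_i(\xi_i-1)}{\widehat B_j^2}\to1,\qquad
\frac{\max\xi_i}{\widehat B_j}\to0,\qquad
\frac{\#\{i:\xi_i\in\{2,4,\dots\}\}}j\to\frac{\mu_{\rm ev}-\mu_0}{\mu_0} \tag{16}
$$
in probability.

Apply the local limit theorem to $S$. For $j\le3L/4$, the law of any $j$ specified blocks given $S_L=-1$ has density at most
$$
\frac{\sup_x\mathbb P(S_{L-j}=x)}{\mathbb P(S_L=-1)}\le K \tag{17}
$$
with respect to their unconditioned law, where $K$ depends only on $\mu$. Hence (16) remains true under the conditioning for each half of the sequence of blocks. Adding the halves shows that, for $D_n^\mu$,
$$
\frac\sigma{\widehat B_n}\to1,\qquad\frac\Delta\sigma\to0,\qquad\frac\kappa n\to\frac{\mu_{\rm ev}}{2\mu_{\rm ev}-\mu_0}
$$
in probability.

Given its face degrees, $D_n^\mu$ is uniform. So Theorem 2(ii) gives (b) with the scale
$$
\frac1{2\sqrt{\mu_0}}\Big(B_n+\frac n{B_n}\cdot\frac{\mu_0\mu_{\rm ev}}{2\mu_{\rm ev}-\mu_0}\Big).
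$$
This is asymptotic to the stated $b_n$ in both cases.

**Moments.** By Theorem 3, applied conditionally on the degrees, it suffices to bound every moment of $\sigma/\widehat B_L$. On $\{S_L=-1\}$ we have
$$
\sigma^2\le\sum_j(Y_j+1)^2+L-1\le\sum_jY_j^2+2L.
$$
Put $t=1/\widehat B_L$. The function $x\mapsto\log\cosh\sqrt x$ is concave and vanishes at $0$. So on $\{S_L=-1\}$,
$$
\cosh\Big(t\sqrt{\textstyle\sum_jY_j^2}\Big)\le\prod_j\cosh(tY_j)=e^{-t}\prod_j\frac{1+e^{-2tY_j}}2.
$$
Split the last product into two halves, and apply Cauchy–Schwarz and (17). Since $(\frac{1+x}2)^2\le\frac{1+x^2}2$ and $\mathbb Ee^{-4tY_1}\ge1$, the conditional expectation of this product is at most $K(\mathbb Ee^{-4tY_1})^{L/2}$. Here $Y_1$ has its unconditioned law.

Because $Y_1\ge-1$ is centred,
$$
\mathbb Ee^{-4tY_1}\le1+C\,\mathbb E\min(t^2Y_1^2,t|Y_1|)\le1+C/L.
$$
Since $L=O(\widehat B_L^2)$, it follows that $\sup_n\mathbb E\,e^{\sigma/\widehat B_L}<\infty$ for $D_n^\mu$. This proves convergence of all moments.

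**Tails.** If $\sigma_\mu^2<\infty$, then $Y_1$ has finite variance by Wald's second identity. Hence $\mathbb Ee^{-tY_1}\le e^{vt^2}$ for some $v$ and all $t\ge0$: use Taylor's formula for $t\le1$, and $Y_1\ge-1$ for $t\ge1$. By (17), condition (6) holds. Lemma 6 gives the sub-Gaussian bound. ∎

## 8. Theorem 1: necessity

Clearly (b) implies (a). By Lemma 9, (a) implies
$$
\Delta/\sigma\to0\quad\text{in probability for }D_n^w. \tag{18}
$$
We show that (18) implies (c).

For a finite plane tree, let $\mathsf L$ be its number of leaves, $k_v$ its outdegrees, $\Delta=\max_vk_v$ and $\sigma^2=\sum_vk_v(k_v-1)$. For dual trees, $\Delta$ and $\sigma$ agree with our earlier notation. Let $\nu$ be an offspring law with $\nu_1=0$. A $\nu$-Galton–Watson tree conditioned on $\mathsf L=\ell\ge2$ is distributed as the dual tree of $D^\nu_{\ell+1}$, since the leaves contribute the constant factor $\nu_0^\ell$.

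**Lemma 10.** *If $\Delta(D_n^w)/n\to0$ in probability, then $w$ is equivalent to a critical law.*

*Proof.* Fix $p\in(0,1)$ and put $B=1/(1-p)$. For large $K$, let $\lambda_K>0$ solve
$$
\sum_{2\le k\le K}kw_k\lambda_K^{k-1}=p.
$$
The numbers $\lambda_K$ decrease to some $\lambda\ge0$. Let $\nu_k=w_k\lambda_K^{k-1}$ for $2\le k\le K$, and put the remaining mass at $0$. A $\nu$-Galton–Watson tree has mean size $B$, so $\mathbb E\mathsf L\le B$.

Given $\mathsf L=\ell\ge2$, this tree is dual to $D^w_{\ell+1}$ conditioned on $\Delta\le K$. That conditioning can only decrease the upper tail probabilities of $\Delta$. By hypothesis,
$$
\varepsilon_j:=\sup_{\ell>j}\mathbb P\big(\Delta(D^w_{\ell+1})\ge\ell/(2B)\big)\longrightarrow0\qquad(j\to\infty).
$$

Given that the root has $k\ge2$ children, we have $\mathsf L\ge k$. By Markov's inequality, we also have $\mathsf L\le2Bk$ with probability at least $1/2$. Therefore, for $2\le j\le K$,
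$$
\frac12\sum_{k>j}k\nu_k\le\mathbb E\big[\mathsf L;\ \mathsf L>j,\ \Delta\ge\mathsf L/(2B)\big]\le B\varepsilon_j.
$$
Thus
$$
p-2B\varepsilon_j\le\sum_{2\le k\le j}kw_k\lambda_K^{k-1}\le p.
$$
Letting $K\to\infty$ and then $j\to\infty$ gives $\sum_kkw_k\lambda^{k-1}=p$. In particular $\lambda>0$.

Now let $p\uparrow1$. The corresponding values of $\lambda$ increase and are bounded. By monotone convergence, their limit satisfies $\sum_kkw_k\lambda^{k-1}=1$. Set $\mu_k=w_k\lambda^{k-1}$ for $k\ge2$ and put the remaining mass at $0$. ∎

Since $\sigma^2\le n\Delta$, we have $\Delta/n\le\Delta^2/\sigma^2$. So under (18), Lemma 10 lets us replace $w$ by a critical law $\mu$. The next lemma completes the proof of Theorem 1.

**Lemma 11.** *If $\mu$ is critical and $D_n^\mu$ satisfies (18), then $V$ is slowly varying.*

*Proof.* Put $T(y)=\sum_{k>y}k\mu_k$. Since $V(2y)-V(y)\le2yT(y)$, it suffices to prove that $yT(y)/V(y)\to0$. Suppose not. Then there are $K<\infty$ and a sequence of values $y\to\infty$ along which
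$$
0<V(y)\le KyT(y). \tag{19}
$$
For each such $y$ we build a mixture of large Boltzmann dissections in which $\Delta/\sigma$ is bounded below with probability bounded below.

**Step 1: a subcritical tilt.** Write $T=T(y)$. Choose an integer median $y'>y$ such that
$$
\sum_{y<k\le y'}k\mu_k\ge T/2,\qquad\sum_{k\ge y'}k\mu_k\ge T/2.
$$
Let $\nu_k=\mu_ke^{-(k-1)/y'}$ for $k\ge2$, and put the remaining mass $\nu_0\ge1/2$ at $0$. These weights are equivalent to $\mu$. Write $1-\delta$ for the mean of $\nu$, so that
$$
\delta=\sum_{k\ge2}k\mu_k\big(1-e^{-(k-1)/y'}\big).
$$
The terms with $k\ge y'$ give $\delta\ge(1-e^{-1/2})T/2$. Splitting the sum at $y$ gives $\delta\le V(y)/y'+T$. Also $\nu_k\ge\mu_k/e$ for $2\le k\le y'$. Hence
$$
T/6\le\delta\le(K+1)T,\qquad T':=\sum_{k>y}k\nu_k\ge T/6. \tag{20}
$$
Put $K'=6(K+1)$.

**Step 2: a marked tree.** A $\nu$-Galton–Watson tree has mean size $1/\delta$ and mean number of leaves $\nu_0/\delta$. Define a probability measure on trees $\tau$ with a marked leaf $u$ by
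$$
\mathbb P^*(\tau,u)=\frac\delta{\nu_0}\,\mathbb P_\nu(\tau).
$$
Given $\mathsf L=\ell\ge2$, the tree is still distributed as the dual tree of $D^\mu_{\ell+1}$. For fixed $j$, we have $\mathbb P^*(\mathsf L\le j)\le2j\delta\to0$ as $y\to\infty$. So (18) implies
$$
\mathbb P^*(\mathsf L\ge2,\ \Delta\ge\varepsilon\sigma)\longrightarrow0\qquad\text{for every }\varepsilon>0. \tag{21}
$$

Under $\mathbb P^*$, the strict ancestors of the marked leaf have outdegrees $(k_1,\dots,k_h)$ with probability $\delta\prod_{i\le h}k_i\nu_{k_i}$, for $h\ge0$. Given this spine, the $\sum_i(k_i-1)$ subtrees attached to it are independent $\nu$-Galton–Watson trees. Both statements follow by factoring $\mathbb P_\nu(\tau)=\prod_v\nu_{k_v}$.

Let $\mathcal A$ be the event that some $k_i$ exceeds $y$. By (20),
$$
\mathbb P^*(\mathcal A)=\frac{T'}{T'+\delta}\ge\frac1{1+K'}.
$$

**Step 3: bounding $\sigma$ on $\mathcal A$.** Put $\Sigma=\sum_{i\le h}k_i$ and $G=\sum_{i\le h}\min(k_i/y,1)$. The expected number of spine vertices of outdegree $k$ is $k\nu_k/\delta$. So (19) and (20) give
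$$
\mathbb E^*G\le\frac{V(y)/y+T}\delta\le K'.
$$
On $\mathcal A$ we have $y<\Sigma\le\Delta G$.

Fix $A\ge1$, condition on a spine in $\mathcal A$, and put $z=A\Sigma\ge y$. At most $\Sigma$ subtrees are attached to the spine, each of mean size $1/\delta$. For $k>y$ we use $\min(k^2,z^2)\le kz$, and obtain
$$
\mathbb E^*\Big[\sum_{v\text{ off the spine}}\min(k_v^2,z^2)\ \Big|\ \text{spine}\Big]
\le\frac\Sigma\delta\big(V(y)+zT\big)\le K'z\Sigma=\frac{K'z^2}A.
$$
If $\sum_{v\text{ off the spine}}k_v^2\ge z^2$, then the truncated sum is also at least $z^2$. By Markov's inequality, this has conditional probability at most $K'/A$. Also $\mathbb P^*(G>A)\le K'/A$.

Thus, with probability at least $(1+K')^{-1}-2K'/A$, the event $\mathcal A$ holds and
$$
\sigma^2\le\Sigma^2+z^2\le(1+A^2)A^2\Delta^2.
$$
For $A=4K'(1+K')$, this probability is at least $1/(2+2K')$, for every $y$ in the sequence. This contradicts (21). ∎
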